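\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\aH}{\alpha_{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{Sharp quantitative Talenti comparison principles for the Monge-Amp\`ere and $k$-Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the optimal rate at which the deficit in the Talenti--Tso comparison principle controls the Hausdorff asymmetry $\alpha$ of a convex domain of $\R^n$. For the Monge-Amp\`ere equation the rate is $\alpha^{(n+3)/2}$, in place of the known $\alpha^{n(n+2)}$. In this case we also control the asymmetry of the solution and of the datum, with optimal exponents, and we obtain the optimal quantitative ABP estimate in terms of the diameter. For the $k$-Hessian equations with $k<n$ the rate is $\alpha^{(n+2)/2}$ if $n\ge3$ and $\alpha^2/|\log\alpha|$ if $n=2$, in place of the known $\alpha^{(n+5)/2}$. Explicit examples attain each of these rates.
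\end{abstract}

\section{Introduction}

Symmetrization is a standard route to a priori bounds with best constants for elliptic Dirichlet problems. The model result is the theorem of Talenti \cite{T76}, by which the Schwarz rearrangement of a solution to the Poisson equation lies below the solution of a radial problem. For fully nonlinear equations, the volume of the level sets must be replaced by another quermassintegral. This was discovered by Talenti \cite{T81} for the planar Monge-Amp\`ere equation, and developed by Tso \cite{Tso} for all Hessian equations. We first recall their result; the notation is explained in Section~\ref{Sec2}.

The following assumptions are in force in the whole paper. Let $n\ge2$ and $1\le k\le n$, and let $\Omega\subset\R^n$ be open, bounded and convex. Let $f:\Omega\times[0,\infty)\to(0,\infty)$ be measurable and nonincreasing in the second variable, with $f_0:=f(\cdot,0)\in L^1(\Omega)$. Let $u\in C^2(\Omega)\cap C(\overline\Omega)$ be positive in $\Omega$, have convex superlevel sets, and satisfy pointwise
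\begin{equation}\label{eq}
S_k(-D^2u)=f(x,u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $S_k$ is the $k$-th elementary symmetric function of the eigenvalues. For $k=n$ these are exactly the concave solutions of the Monge-Amp\`ere equation $\det(-D^2u)=f(x,u)$. Let $\Omega^*_{k-1}$ be the centered ball with the same $(k-1)$-th quermassintegral as $\Omega$, let $\zeta_{k-1}(\Omega)$ be its radius, and let $v$ be the radial solution to
\begin{equation}\label{eqsym}
S_k(-D^2v)=f_0^\#\quad\text{in }\Omega^*_{k-1},\qquad v=0\quad\text{on }\partial\Omega^*_{k-1},
\end{equation}
where $f_0^\#$ is the Schwarz rearrangement of $f_0$, extended by zero. The comparison principle states that the $(k-1)$-symmetrization of $u$ satisfies
\begin{equation}\label{Tso}
u^\#_{k-1}\le v\qquad\text{in }\Omega^*_{k-1}.
\end{equation}

Quantitative forms of \eqref{Tso} are recent. For the Poisson equation in general open sets, one was proved in \cite{ABMP}, and Acampora, Lamboley and Mazari-Fouquer \cite{ALM} reached the optimal power $2$ of the Fraenkel asymmetry. For convex domains the natural index is the Hausdorff asymmetry $\aH(\Omega)$, and the known estimates for concave solutions have the form
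\begin{equation}\label{known}
\frac{\|v-u^\#_{k-1}\|_{L^\infty(\Omega^*_{k-1})}}{\|u\|_{L^\infty(\Omega)}}\ge c\,\aH(\Omega)^\beta .
\end{equation}
Masiello and Salerno \cite{MS} proved \eqref{known} for $k<n$ with $\beta=\frac{n+5}2$. Porricelli and Salerno \cite{PS} proved it for $k=n$ with $\beta=n(n+2)$.

In this paper we find the optimal rate for every $n$ and $k$. We measure the deficit by
\[
\eta:=\frac{\|v-u^\#_{k-1}\|_{L^\infty(\Omega^*_{k-1})}}{\Lambda},\qquad
\Lambda:=\Bigg(\frac{\|f_0\|_{L^1(\Omega)}}{\binom nk\omega_n}\Bigg)^{1/k}\zeta_{k-1}(\Omega)^{2-\frac nk}.
\]
If $u$ is concave, and in particular if $k=n$, then $\|u\|_{L^\infty(\Omega)}\le\Lambda$ (Lemma~\ref{L:deficit}). A lower bound for $\eta$ is then also a lower bound for the left-hand side of \eqref{known}. We write $\kappa_n:=n\omega_n/\omega_{n-1}$.

\begin{theorem}\label{T:MA}
Let $k=n$, and let $B_\Omega$ be the Steiner ball of $\Omega$. Then
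\[
\frac{\|v-u^\#_{n-1}\|_{L^\infty(\Omega^*_{n-1})}}{\|u\|_{L^\infty(\Omega)}}\ \ge\ \eta\ \ge\
\frac{\|h_\Omega-h_{B_\Omega}\|_2^2}{2(n+2+2\kappa_n)\,\zeta_{n-1}(\Omega)^2}\ \ge\ c_n\,\aH(\Omega)^{\frac{n+3}2},
\]
where $c_n^{-1}=8\cdot5^{n-1}(n+2+2\kappa_n)\,\kappa_n^{(n+1)/2}$.
\end{theorem}

As in \cite{PS}, this yields a stable version of the Alexandrov-Bakelman-Pucci (ABP) estimate.

\begin{corollary}\label{C:ABP}
Let $k=n$. Then
\begin{equation}\label{ABP}
\frac1{\|u\|_{L^\infty(\Omega)}}\left(\frac{\diam\Omega}{2\,\omega_n^{1/n}}\|f_0\|_{L^1(\Omega)}^{1/n}-\|u\|_{L^\infty(\Omega)}\right)\ge c_n\,\aH(\Omega)^{\frac{n+3}2}.
\end{equation}
\end{corollary}

Equality in \eqref{Tso} forces the solution and the datum to be radial as well. For the Monge-Amp\`ere equation we quantify these two conclusions too.

\begin{theorem}\label{T:uf}
Let $k=n$, let $x_0$ be the Steiner point of $\Omega$, and extend all functions by zero. There is $C=C(n)$ such that
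\begin{align}
\|u-v(\cdot-x_0)\|_{L^\infty(\R^n)}&\le C\,\Lambda\,\eta^{\frac2{n+3}},\label{stab-u}\\
\int_{\R^n}|x-x_0|\,\big|f_0(x)-f_0^\#(x-x_0)\big|\,dx&\le C\,\zeta_{n-1}(\Omega)\,\|f_0\|_{L^1(\Omega)}\,\eta^{\frac12}.\label{stab-f}
\end{align}
\end{theorem}

The other Hessian equations are strictly more stable. Set $\Theta_n(0)=0$ and, for $t>0$,
\[
\Theta_n(t):=t^{\frac{n+2}2}\quad\text{if }n\ge3,\qquad \Theta_2(t):=\frac{t^2}{\log(e+1/t)}.
\]

\begin{theorem}\label{T:k}
Let $1\le k\le n-1$. There is $c=c(n)>0$ such that $\eta\ge c\,\Theta_n(\aH(\Omega))$.
\end{theorem}

Here $u$ need not be concave. For $k=1$ the result does not follow from \cite{ALM}: a cap of height $\eps$ has volume of order $\eps^{(n+1)/2}$, so the square of the Fraenkel asymmetry only leads to the power $n+1$ of $\aH$. Our last theorem shows that all the rates above are optimal, even among smooth concave solutions.

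\begin{theorem}\label{T:sharp}
In (i) and (iii), $C$ depends only on $n$.
\begin{itemize}
\item[(i)] For $k=n$ there are smooth concave solutions, on domains with arbitrarily small positive asymmetry, for which the left-hand sides of \eqref{known} and \eqref{ABP} are at most $C\aH(\Omega)^{(n+3)/2}$.
\item[(ii)] Neither the exponent $\frac2{n+3}$ in \eqref{stab-u} nor the exponent $\frac12$ in \eqref{stab-f} can be increased.
\item[(iii)] For each $k<n$ there are smooth concave solutions with constant $f$, on domains with arbitrarily small positive asymmetry, for which the left-hand side of \eqref{known} is at most $C\,\Theta_n(\aH(\Omega))$.
\end{itemize}
\end{theorem}

We make no attempt to optimize the constants, and we do not prove an analogue of Theorem~\ref{T:uf} for $k<n$.

The proof of \eqref{Tso} applies H\"older's inequality and the Alexandrov-Fenchel inequality on each level set. The paper \cite{MS} exploits the remainder in the second one. The paper \cite{PS} exploits the remainder in the first one, by integrating the velocity of the support function across the level sets, and we take this idea from there. We use the two remainders together: one controls the velocity of the level sets, the other their shape. Level-set deficits were also used by Guerra, Machado and Ramos \cite{GMR} to obtain the sharp stability of the Saint-Venant inequality in the Fraenkel asymmetry.

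For $k=n$ the velocity is controlled with the weight $|v'|$ and the shape with the weight $|v''|$. Either weight may degenerate, but one is the derivative of the other, and Fubini's theorem gives a quadratic estimate with no loss. For $k<n$ the velocity is controlled only with respect to a curvature measure, which may vanish on large sets. We remove this weight by passing to orthogonal projections, and then prove a trace inequality. This reflects the role of the $H^{1/2}$ norm of the boundary in \cite{BDV}. The planar logarithm is analogous to the one found by Fuglede \cite{Fug} for the isoperimetric inequality in $\R^3$.

Section~\ref{Sec2} collects the notation and the classical facts that we need. Section~\ref{Sec3} contains three lemmas that do not involve the equation. The main results are proved in Section~\ref{Sec4}.

\section{Notation and Preliminaries}\label{Sec2}

We write $B_r$ for the closed ball of radius $r$ centered at the origin, $\omega_n=|B_1|$, $\sigma$ for the uniform probability measure on $\Sph$, and $\|\cdot\|_p$ for the norm of $L^p(\sigma)$. The letters $c,C$ denote positive constants that depend only on $n$. Our reference for convex geometry is \cite{S}. Geometric quantities of an open convex set are those of its closure.

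Let $K$ be a convex body, with support function $h_K(\theta)=\max_{x\in K}x\cdot\theta$. Its Steiner point is $s(K)=n\int h_K(\theta)\,\theta\,d\sigma$. It belongs to $K$, and
\begin{equation}\label{steiner}
|s(K)|\le n\|h_K-r\|_1\qquad\text{for every }r\in\R .
\end{equation}
The Steiner ball $B_K$ has center $s(K)$ and radius $\int h_K\,d\sigma$. If $0$ is interior to $K$ and $K^\circ$ is the polar body, then $1/h_{K^\circ}$ is the radial function of $K$.

\subsection{Quermassintegrals}

The quermassintegrals are defined by $|K+B_t|=\sum_{j=0}^n\binom njW_j(K)t^j$, and the mean radii by $\zeta_j(K)=(W_j(K)/\omega_n)^{1/(n-j)}$ for $0\le j\le n-1$. The mean radii are continuous, monotone under inclusion and concave under Minkowski combinations, and $\zeta_{n-1}(K)=\int h_K\,d\sigma$. If $\partial K$ is of class $C^2$, then $nW_j(K)=\int_{\partial K}H_{j-1}\,d\Hn$ for $1\le j\le n$, where $H_j$ is the normalized $j$-th mean curvature. The Alexandrov-Fenchel inequalities give
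\begin{equation}\label{AF}
W_j^2\ge W_{j-1}W_{j+1},\qquad \zeta_0\le\zeta_1\le\dots\le\zeta_{n-1}.
\end{equation}
Moreover $2\zeta_{n-1}(K)\le\diam K\le\kappa_n\zeta_{n-1}(K)$. Put $\tilde h_K=h_K-h_{B_K}$. The Hausdorff asymmetry is
\[
\aH(K)=\frac{d_{\mathcal H}(K,B_K)}{\zeta_{n-1}(K)}=\frac{\|\tilde h_K\|_\infty}{\zeta_{n-1}(K)}\le\kappa_n .
\]

If $g=\sum_{j\ge0}g^{(j)}$ is the expansion in spherical harmonics, we set $\|g\|_*^2=\sum_j(1+j)^2\|g^{(j)}\|_2^2$. Note that $\tilde h_K=\sum_{j\ge2}h_K^{(j)}$. A classical identity (see \cite{Gro,GS}) reads
\[
\zeta_{n-1}(K)^2-\zeta_{n-2}(K)^2=\sum_{j\ge2}\frac{(j-1)(j+n-1)}{n-1}\,\|h_K^{(j)}\|_2^2 .
\]
Consequently
\begin{equation}\label{harm}
\zeta_{n-1}(K)^2-\zeta_{n-2}(K)^2\ge\max\big\{\|\tilde h_K\|_2^2,\ c\|\tilde h_K\|_*^2\big\}.
\end{equation}

\subsection{Projections}\label{S:proj}

Let $k\le n-1$ and $m=n-k+1$. A \emph{flag} is a pair $(V,\theta)$, where $V$ is an $m$-dimensional subspace and $\theta\in V\cap\Sph$. Let $\pi$ be the rotation invariant probability measure on flags; its $\theta$-marginal is $\sigma$. For a convex body $K$ with $B_{1/2}\subset K\subset B_2$, let $\rho(V,\theta)$ be the radial function of the orthogonal projection $K|V$. Since $K\cap V\subset K|V$,
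\begin{equation}\label{sandwich}
1/h_{K^\circ}(\theta)\le\rho(V,\theta)\le h_K(\theta).
\end{equation}

Suppose that $\partial K$ is of class $C^2$. The points of $K$ that project onto $\rho(V,\theta)\theta$ form a compact set $\Sigma(V,\theta)\subset\partial K$. At all of them $K$ has the same outer normal $\nu\in V$, which is also the normal of $K|V$. Put $J(V,\theta)=1/(\nu\cdot\theta)\in[1,4]$, so that $\rho^{m-1}J$ is the area element of $\partial(K|V)$ in polar coordinates.

Kubota's formula says that $W_{k-1}(K)$ is $\omega_n/\omega_m$ times the mean of $\mathcal H^m(K|V)$. Its local version (see \cite[Section 4.4]{S} or \cite[Section 6.2]{SW}) says that, for a Borel set $\beta\subset\partial K$, the integral $\int_\beta H_{k-1}\,d\Hn$ is $n\omega_n/(m\omega_m)$ times the mean of $\mathcal H^{m-1}(\partial(K|V)\cap(\beta|V))$. We apply the latter to the superlevel sets of a continuous function $g\ge0$ on $\partial K$, and obtain
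\begin{equation}\label{kubota}
\int\rho^m\,d\pi=\zeta_{k-1}(K)^m,\qquad
\int\Big(\max_{\Sigma(V,\theta)}g\Big)\rho^{m-1}J\,d\pi=\frac1{n\omega_n}\int_{\partial K}g\,H_{k-1}\,d\Hn .
\end{equation}
For $k=1$ these are the usual formulas in polar coordinates.

\subsection{Symmetrization}

Set $R=\zeta_{k-1}(\Omega)$, and let $f^*$ be the decreasing rearrangement of $f_0$, equal to zero on $[|\Omega|,\infty)$. Then $f_0^\#(x)=f^*(\omega_n|x|^n)$, and the radial solution to \eqref{eqsym} is
\begin{equation}\label{F}
v(x)=\int_{|x|}^RF(r)\,dr,\qquad\text{where}\quad \binom nk\omega_nr^{n-k}F(r)^k=\int_0^{\omega_nr^n}f^*(s)\,ds .
\end{equation}
Since $f^*$ is nonincreasing, so is $F(r)/r$. Since $|\Omega|\le\omega_nR^n$, we have $\Lambda=RF(R)$. For $k=n$ the function $F$ is also continuous and nondecreasing, with $F(0)=0$.

Let $M=\max u$ and $\Omega_t=\{u>t\}$. We claim that $\nabla u(x)\ne0$ if $0<u(x)=t<M$. Suppose that $\nabla u(x)=0$. By convexity of the superlevel sets, near $x$ we have $u\le t$ in a half-space and $u\ge t$ in an open cone, both with vertex $x$. So the quadratic form $D^2u(x)$ is nonpositive and vanishes on an open cone. Hence it is zero, which contradicts $f>0$. Also, $D^2u$ has rank at least $k$, so the convex set $\{u=M\}$ has dimension at most $n-k$. Therefore $\zeta_{k-1}(\Omega_t)\to0$ as $t\to M$.

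\subsection{The Hessian operator on the level sets}

For $0<t<M$, the divergence structure of $S_k$ and the first variation of $W_{k-1}$ give (see \cite{Tso} or \cite[Section 2]{MS})
\begin{equation}\label{identities}
\begin{aligned}
\int_{\Omega_t}S_k(-D^2u)\,dx&=\frac1n\binom nk\int_{\partial\Omega_t}H_{k-1}|\nabla u|^k\,d\Hn,\\
-\frac d{dt}W_{k-1}(\Omega_t)&=\frac{n-k+1}n\int_{\partial\Omega_t}\frac{H_{k-1}}{|\nabla u|}\,d\Hn .
\end{aligned}
\end{equation}
Thus $t\mapsto\zeta_{k-1}(\Omega_t)$ is a decreasing homeomorphism of $[0,M)$ onto $(0,R]$, of class $C^1$ with negative derivative in $(0,M)$. Let $U$ be its inverse, with $U(0)=M$. By definition, $u^\#_{k-1}(x)=U(|x|)$.

We label the level sets by their mean radius: $K_r=\overline{\Omega_{U(r)}}$, so that $\zeta_{k-1}(K_r)=r$ and $K_R=\overline\Omega$. We write $h_r=h_{K_r}$. For $0<r<R$ we define on $\partial K_r$ the normal velocity $b$ and the probability measure $\mu_r$, together with a number $A(r)$:
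\[
b=\frac{|U'(r)|}{|\nabla u|},\qquad d\mu_r=\frac{H_{k-1}\,d\Hn}{nW_k(K_r)},\qquad A(r)=\frac{W_k(K_r)}{\omega_nr^{n-k}}\ge1 .
\]
Then \eqref{identities} becomes
\begin{equation}\label{bid}
\int_{K_r}S_k(-D^2u)\,dx=\binom nk\omega_nr^{n-k}A\,|U'|^k\int b^{-k}\,d\mu_r,\qquad \int b\,d\mu_r=\frac1A .
\end{equation}
If $k=n$, then $A=1$ and $-D^2u$ is positive definite, so the Gauss map of $\partial K_r$ is a diffeomorphism that carries $\mu_r$ to $\sigma$. Let $x(\theta,r)$ be its inverse. Differentiating $u(x(\theta,r))=U(r)$, as in \cite{PS}, we get
\begin{equation}\label{dh}
\partial_rh_r(\theta)=b(x(\theta,r)).
\end{equation}

\section{Useful Lemmas}\label{Sec3}

The first lemma is essentially due to Vitale \cite{Vit} and to Groemer and Schneider \cite{GS}. We include the short proof, since we also need the Lipschitz bound.

\begin{lemma}\label{L:interp}
Let $K$ be a convex body, $r>0$, $d=\|h_K-r\|_\infty$ and $L\ge\max\{r,d\}$. Then $h_K$ is $2\sqrt{Ld}$-Lipschitz for the geodesic distance of $\Sph$, and
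\[
\|h_K-r\|_2^2\ge\frac{d^{(n+3)/2}}{4\cdot5^{n-1}\kappa_nL^{(n-1)/2}} .
\]
In particular,
\begin{equation}\label{interp}
\frac{\|\tilde h_K\|_2^2}{\zeta_{n-1}(K)^2}\ge\frac{\aH(K)^{(n+3)/2}}{4\cdot5^{n-1}\kappa_n^{(n+1)/2}} .
\end{equation}
\end{lemma}

\begin{proof}
Wherever $h_K$ is differentiable on the sphere, the point $h_K\theta+\nabla h_K$ lies in $K\subset B_{r+d}$. Hence $|\nabla h_K|^2\le(r+d)^2-(r-d)_+^2\le4Ld$. It follows that $|h_K-r|\ge d/2$ on a cap of radius $t=\frac14\sqrt{d/L}\le\frac14$. The measure of this cap is at least $\kappa_n^{-1}\sin^{n-1}t\ge\kappa_n^{-1}(4t/5)^{n-1}$, which proves the first inequality. For \eqref{interp}, normalize $s(K)=0$ and $\zeta_{n-1}(K)=1$, and take $r=1$, $L=\kappa_n$.
\end{proof}

We measure the distance of the velocity from $1$ by the function
\[
\phi(b):=\frac{(b-1)^2}{b+1},\qquad b>0 .
\]

\begin{lemma}\label{L:phi}
We have $|b-1|\le\sqrt{2\phi(b)}+\phi(b)$. If $\mu$ is a probability measure and $b$ is a positive function with $\int b\,d\mu\le1$ and $y:=\int b^{-1}d\mu<\infty$, then $\int\phi(b)\,d\mu\le2(1-1/y)$.
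\end{lemma}

\begin{proof}
The first claim follows by solving $|b-1|^2\le\phi(b)(2+|b-1|)$. For the second, note that $y\ge1$ and $\phi(b)=b+1-4/(1+b^{-1})$. Jensen's inequality gives
\[
\int\phi(b)\,d\mu\le2-\frac4{1+y}=2\,\frac{y-1}{y+1}\le 2\Big(1-\frac1y\Big).\qedhere
\]
\end{proof}

The last lemma shows that, near a ball, replacing the support function by the radial functions of the projections only produces quadratic errors.

\begin{lemma}\label{L:static}
In the setting of Subsection~\ref{S:proj}, let $\partial K$ be of class $C^2$. Set $r=\zeta_{k-1}(K)$ and $D=\zeta_{n-1}(K)-r$. Then
\[
\|h_K-r\|_*^2+\int(h_K-\rho)\,d\pi+\int(J-1)\,d\pi\le C\big(D+|s(K)|^2\big).
\]
\end{lemma}

\begin{proof}
The three terms are nonnegative, and $r,\rho,h_K$ take values in $[\frac12,2]$. Since $k-1\le n-2$, we have $r\le\zeta_{n-2}(K)$, so \eqref{harm} gives $\|\tilde h_K\|_*^2\le CD$. As $h_K-r=D+s(K)\cdot\theta+\tilde h_K$, this bounds the first term. Next, by \eqref{kubota} and Taylor's formula,
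\[
c\int(h_K-\rho)\,d\pi\le\int(h_K^m-\rho^m)\,d\pi=\int(h_K^m-r^m)\,d\sigma\le mr^{m-1}D+C\|h_K-r\|_2^2 .
\]
This bounds the second term. Finally, \eqref{kubota} with $g=1$, \eqref{AF} and Jensen's inequality give
\[
\int\rho^{m-1}J\,d\pi=\zeta_k(K)^{m-1}\le\zeta_{n-1}(K)^{m-1}\le\int h_K^{m-1}\,d\sigma .
\]
Hence $\int\rho^{m-1}(J-1)\,d\pi\le\int(h_K^{m-1}-\rho^{m-1})\,d\pi\le C\int(h_K-\rho)\,d\pi$.
\end{proof}

\section{Proofs of the main results}\label{Sec4}

All the lower bounds come from the function
\[
q(r):=1-\frac{|U'(r)|}{F(r)},\qquad0<r<R,
\]
which is the relative loss in the comparison at the level $K_r$. Lemma~\ref{L:deficit} shows that $q$ controls both the velocity and the shape of $K_r$. We then treat the Monge-Amp\`ere equation, the case $k<n$, and the examples, in this order.

\begin{lemma}\label{L:deficit}
We have $0\le q<1$ and $\|v-u^\#_{k-1}\|_{L^\infty(\Omega^*_{k-1})}=v(0)-M=\int_0^RFq\,dr$. For $0<r<R$,
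\begin{equation}\label{key}
\int\phi(b)\,d\mu_r\le2q(r),\qquad 1-\frac r{\zeta_{n-1}(K_r)}\le(n-k)\,q(r).
\end{equation}
If $k=n$, then
\begin{equation}\label{mass}
\omega_n|U'(r)|^n\le\int_{K_r}f_0\,dx\le\omega_nF(\zeta_0(K_r))^n .
\end{equation}
If $u$ is concave, then $M\le\Lambda$.
\end{lemma}

\begin{proof}
Set $y=\int b^{-1}d\mu_r$. By \eqref{bid} and Jensen's inequality, $y\ge A\ge1$ and $\int b^{-k}d\mu_r\ge y^k$. Using \eqref{bid}, the inequality $f(x,u)\le f_0(x)$ and the Hardy-Littlewood inequality, we get
\[
\binom nk\omega_nr^{n-k}\,y^k|U'|^k\le\int_{K_r}f_0\,dx\le\int_0^{|K_r|}f^*(s)\,ds\le\binom nk\omega_nr^{n-k}F(r)^k,
\]
where the last step uses $|K_r|\le\omega_nr^n$. This contains \eqref{mass}. It also shows that
\[
q\ge1-\frac1y\ge1-\frac1A\ge0 .
\]
Since $v(x)-U(|x|)=\int_{|x|}^RFq\,dr$, the formula for the norm follows. The first inequality in \eqref{key} follows from Lemma~\ref{L:phi}.

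The second one is trivial for $k=n$. For $k<n$, write $r^{n-k+1}=\prod_{j=k}^nW_{j-1}(K_r)/W_j(K_r)$. By \eqref{AF} the factors are nondecreasing in $j$. The first equals $r/A$ and the last equals $\zeta_{n-1}(K_r)$. Hence $\zeta_{n-1}(K_r)\le rA^{n-k}$, and we conclude by $1-A^{k-n}\le(n-k)(1-1/A)$.

If $u$ is concave, then so is $t\mapsto\zeta_{k-1}(\Omega_t)$, and therefore so is $U$. Thus $|U'|\le\lim_{r\to R}|U'(r)|\le F(R)$, and $M\le RF(R)$.
\end{proof}

All our estimates are invariant under dilations of $x$ and multiplication of $u$ by positive constants. In the next two subsections we therefore normalize
\begin{equation}\label{norm}
R=1,\qquad F(1)=1,\qquad\text{so that}\qquad\Lambda=1,\qquad\eta=\int_0^1Fq\,dr .
\end{equation}

\subsection{The Monge-Amp\`ere equation}

\begin{proof}[Proof of Theorem~\ref{T:MA}]
The first inequality follows from $M\le\Lambda$, and the third from \eqref{interp}. To prove the second, set $e(r)=\|\tilde h_{K_r}\|_2$.

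\step{Step 1: the velocity of the level sets.}
Fix $\theta$ and $0<r<1$, and evaluate $b$ along the curve $\tau\mapsto x(\theta,\tau)$. By \eqref{dh}, $\int_r^1b\,d\tau=h_1(\theta)-h_r(\theta)\le\diam\Omega\le\kappa_n$. The Cauchy-Schwarz inequality gives
\[
\big|(h_1(\theta)-1)-(h_r(\theta)-r)\big|^2=\Big(\int_r^1(b-1)\,d\tau\Big)^2\le(\kappa_n+1)\int_r^1\phi(b)\,d\tau .
\]
Integrating in $\theta$ and using \eqref{key}, we obtain
\begin{equation}\label{motion}
\|(h_1-1)-(h_r-r)\|_2^2\le2(\kappa_n+1)\int_r^1q\,d\tau .
\end{equation}
We project onto the harmonics of degree at least $2$, and get
\begin{equation}\label{e1}
e(1)^2\le2e(r)^2+4(\kappa_n+1)\int_r^1q\,d\tau .
\end{equation}

\step{Step 2: the shape of the level sets.}
Let $z=\zeta_0(K_r)\le r$. By \eqref{mass}, $F(r)q(r)\ge F(r)-F(z)$. By \eqref{F}, $F$ is locally Lipschitz in $(0,1]$, and $F^{n-1}F'=r^{n-1}f^*(\omega_nr^n)$ almost everywhere. Since $f^*$ is nonincreasing, for almost every $r$ we have
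\[
F(r)-F(z)\ge\frac{F(r)^n-F(z)^n}{nF(r)^{n-1}}\ge\frac{f^*(\omega_nr^n)(r^n-z^n)}{nF(r)^{n-1}}=F'(r)\,\frac{r^n-z^n}{nr^{n-1}}\ge F'(r)\,\frac{r^2-z^2}{nr}.
\]
Now $r=\zeta_{n-1}(K_r)\le1$ and $z\le\zeta_{n-2}(K_r)$, so $r^2-z^2\ge e(r)^2$ by \eqref{harm}. Therefore
\begin{equation}\label{shape}
\int_0^1F'(r)\,e(r)^2\,dr\le n\eta .
\end{equation}

\step{Step 3: averaging.}
The measure $F'(r)\,dr$ is a probability on $(0,1)$, and Fubini's theorem gives
\[
\int_0^1F'(r)\int_r^1q(\tau)\,d\tau\,dr=\int_0^1F(\tau)q(\tau)\,d\tau=\eta .
\]
Integrating \eqref{e1} against this measure and using \eqref{shape}, we find $e(1)^2\le(2n+4\kappa_n+4)\,\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:ABP}]
Since $F$ is nondecreasing and $2R\le\diam\Omega$,
\begin{equation}\label{chain}
v(0)\le\Lambda\le\frac{\diam\Omega}{2\,\omega_n^{1/n}}\|f_0\|_{L^1(\Omega)}^{1/n}.
\end{equation}
By Lemma~\ref{L:deficit}, the left-hand side of \eqref{ABP} is thus at least that of \eqref{known}, and Theorem~\ref{T:MA} applies.
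\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:uf}]
We take $x_0=0$. By \eqref{chain}, $\eta\le1$. The argument only uses $\eta$ as an upper bound for $\int_0^1Fq\,dr$, so we may suppose $\eta>0$. We have $\|h_1-1\|_2^2=e(1)^2\le C\eta$ and $\int_r^1q\,d\tau\le\eta/F(r)$. Hence \eqref{motion} and \eqref{steiner} give
\begin{equation}\label{gamma}
\|h_r-r\|_2+|s(K_r)|\le C\gamma(r),\qquad\gamma(r):=\sqrt{\eta/F(r)},\qquad0<r\le1 .
\end{equation}

\step{Proof of \eqref{stab-u}.}
Let $d(r)=\|h_r-r\|_\infty\le\kappa_n+1$. By Lemma~\ref{L:interp}, \eqref{gamma} and $F\le1$, there is $\eps=C\eta^{2/(n+3)}$ such that $F(r)d(r)\le\eps$ for all $r\in(0,1]$. Since $0\le v-u^\#_{n-1}\le\eta$, it suffices to prove that $|u(x)-U(|x|)|\le4\eps$, where $U=0$ on $[1,\infty)$. This is clear if $\eps\ge1$. Otherwise define $r_0\in(0,1)$ by $r_0F(r_0)=\eps$. Recall that $|U'|\le F$ and $F(2r)\le2F(r)$. There are three cases.
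\begin{itemize}
\item If $x\in\partial K_r$ with $r_0\le r\le1$, then $\big||x|-r\big|\le d(r)\le r_0\le r$. Hence $|u(x)-U(|x|)|\le F(2r)d(r)\le2\eps$.
\item If $x\in K_{r_0}$, then $|x|\le2r_0$. So $u(x)$ and $U(|x|)$ lie in $[U(2r_0),M]$, an interval of length at most $2r_0F(2r_0)\le4\eps$.
\item If $x\notin\Omega$, then $|x|\ge1-\eps$, and so $U(|x|)\le\eps$.
\end{itemize}

\step{Proof of \eqref{stab-f}.}
We treat the superlevel sets of the datum one at a time, as is done in \cite{ALM} for the Poisson equation. For $\tau>0$ let $E=\{f_0>\tau\}$, and define $a=a(\tau)\in[0,1]$ by $|E|=\omega_na^n$. Set
\[
\Delta(\tau)=\int_0^1\big(\omega_n\min\{r,a\}^n-|E\cap K_r|\big)\,dr ,
\]
where the integrand is nonnegative. By the layer cake formula and \eqref{mass},
\begin{equation}\label{Delta}
\int_0^\infty\Delta\,d\tau=\int_0^1\Big(\omega_nF^n-\int_{K_r}f_0\,dx\Big)dr\le\omega_n\int_0^1\big(F^n-|U'|^n\big)\,dr\le n\omega_n\eta .
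\end{equation}
Fix $\tau$ with $a>0$. There is $r\in[(1-\sqrt\eta)a,a]$ such that $\omega_nr^n-|E\cap K_r|\le\Delta/(a\sqrt\eta)$. Therefore
\[
|E\cap K_a|\ge\omega_na^n(1-n\sqrt\eta)-\frac{\Delta}{a\sqrt\eta}.
\]
Next, $|K_a\setminus B_a|\le Ca^{n-1}\gamma(a)$. If $\gamma(a)\ge a$, this follows from $|K_a|\le\omega_na^n$. If $\gamma(a)<a$, then $K_a\subset B_{Ca}$ by \eqref{gamma}, because $\diam K_a\le\kappa_na$. Since $t\le h_a(\theta)$ whenever $t\theta\in K_a$, polar coordinates then give $|K_a\setminus B_a|\le Ca^{n-1}\|h_a-a\|_1\le Ca^{n-1}\gamma(a)$. Combining the two estimates and using $\sqrt\eta\le\gamma(a)$, we obtain
\begin{equation}\label{symdiff}
a\,|E\triangle B_a|=2a\big(\omega_na^n-|E\cap B_a|\big)\le C\Big(\frac\Delta{\sqrt\eta}+a^n\gamma(a)\Big).
\end{equation}
For $x\in\Omega$, define $r(x)$ by $u(x)=U(r(x))$. The point $x$ lies in $K_{\max\{r(x),a\}}$, and $\gamma$ is nonincreasing. Hence \eqref{gamma} gives
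\[
|x|\le\kappa_na+\kappa_n(r(x)-a)_++C\gamma(a).
\]
Moreover $\int_E(r(x)-a)_+\,dx=\int_a^1|E\setminus K_r|\,dr\le\Delta$. Together with \eqref{symdiff}, this yields
\[
\int_{E\triangle B_a}|x|\,dx\le C\Big(\frac\Delta{\sqrt\eta}+a^n\gamma(a)\Big)\le C\Big(\frac\Delta{\sqrt\eta}+\int_{B_a}\gamma(|x|)\,dx\Big).
\]
We integrate in $\tau$ and use \eqref{Delta}:
\[
\int_{\R^n}|x|\,|f_0-f_0^\#|\,dx\le C\sqrt\eta+C\int_{B_1}f_0^\#(x)\,\gamma(|x|)\,dx .
\]
The last integral equals $\omega_n\sqrt\eta\int_0^1F^{-1/2}(F^n)'\,dr\le2\omega_n\sqrt\eta$.
\end{proof}

\subsection{The $k$-Hessian equations with $k<n$}

\begin{proof}[Proof of Theorem~\ref{T:k}]
Since $\aH\le\kappa_n$, we may assume that $\eta$ is smaller than a dimensional constant. By \eqref{norm} we have $F(r)\ge r$ in $(0,1)$, so
\begin{equation}\label{intq}
\int_{1/2}^1q\,dr\le2\eta .
\end{equation}

\step{Step 1: reduction to a thin shell.}
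Let $\eps_0\in(0,\frac14)$ be a dimensional constant, to be fixed in Step~3. The convex hull of $B_1$ and a point at distance $1+\eps_0$ from the origin has volume larger than $\omega_n$. By continuity, there is $\lambda\in(0,\eps_0/3)$ such that every convex body of volume at most $\omega_n$ that contains $B_{1-3\lambda}$ is contained in $B_{1+\eps_0}$.

By \eqref{intq} there is $r_*\in[1-2\lambda,1-\lambda]$ with $q(r_*)\le2\eta/\lambda$. We place the origin at $s(K_{r_*})$. By \eqref{key}, $\zeta_{n-1}(K_{r_*})-r_*\le C\eta/\lambda$ when $\eta$ is small. Since $r_*\le\zeta_{n-2}(K_{r_*})$, it follows from \eqref{harm} and \eqref{interp} that $K_{r_*}\supset B_{1-3\lambda}$ when $\eta$ is small in terms of $\lambda$ and $n$. As $|\Omega|\le\omega_n$, we conclude that
\[
B_{1-\eps_0}\subset K_r\subset B_{1+\eps_0},\qquad|s(K_r)|\le n\eps_0\qquad\text{for all }r\in I:=[r_*,1].
\]
Let $\rho_r$ and $J_r$ be the functions of Subsection~\ref{S:proj} for $K_r$, and set $Q(r)=q(r)+|s(K_r)|^2$. By \eqref{key} and Lemma~\ref{L:static}, for $r_*\le r<1$,
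\begin{equation}\label{static}
\|h_r-r\|_*^2+\int(h_r-\rho_r)\,d\pi+\int(J_r-1)\,d\pi\le CQ(r).
\end{equation}
Here, and until $\eps_0$ is fixed, the constants do not depend on $\eps_0$ or $\lambda$.

\step{Step 2: the velocity of the projections.}
The function $r\mapsto\rho_r(V,\theta)$ is continuous on $I$. It is locally Lipschitz on $[r_*,1)$, uniformly in the flag, because $b$ is locally bounded and $B_{1/2}\subset K_r$. Fix a flag, a point $r$ of differentiability and $x\in\Sigma(V,\theta)\subset\partial K_r$. By the implicit function theorem, for $r'$ near $r$ the equation $u(x+t\theta)=U(r')$ has a $C^1$ solution $t(r')$ with $t(r)=0$ and $t'(r)=b(x)J_r$. Projecting onto $V$ gives $\rho_{r'}\ge\rho_r+t(r')$, with equality at $r'=r$. Hence $\partial_r\rho_r=b(x)J_r$.

Let $p_r(V,\theta)=\max_{\Sigma(V,\theta)}\phi(b)$. By \eqref{kubota} and \eqref{key}, $\int p_r\,d\pi\le Cq(r)$. By Lemma~\ref{L:phi},
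\[
|\partial_r\rho_r-1|\le J_r|b(x)-1|+J_r-1\le4\sqrt{2p_r}+4p_r+J_r-1 .
\]
Therefore, for every bounded function $\Psi$ on $\Sph$ and almost every $r\in I$,
\begin{equation}\label{velocity}
\int|\Psi(\theta)|\,|\partial_r\rho_r-1|\,d\pi\le C\|\Psi\|_2\sqrt{q(r)}+C\|\Psi\|_\infty Q(r).
\end{equation}

\step{Step 3: the Steiner points.}
Put $X(r)=\int|\rho_r-r|\,d\pi$ and $Y=\int_I|s(K_r)|^2\,dr\le n^2\eps_0^2$. Since $Q(r_*)=q(r_*)$, \eqref{static} gives $X(r_*)\le C\sqrt{\eta/\lambda}$. Then \eqref{velocity} with $\Psi=1$ and \eqref{intq} give $X(r)\le C\sqrt{\eta/\lambda}+CY$ on $I$. By \eqref{steiner} and \eqref{static},
\[
|s(K_r)|\le nX(r)+CQ(r)\le C\Big(\sqrt{\eta/\lambda}+Y+q(r)+|s(K_r)|^2\Big).
\]
We square and integrate over $I$, and find $Y\le C\eta/\lambda+C\eps_0^2Y$. We now fix $\eps_0$ so that the last term is at most $Y/2$. This also fixes $\lambda$, and we obtain
\begin{equation}\label{intQ}
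\int_IQ\,dr\le C\eta,\qquad X(r_*)\le C\sqrt\eta .
\end{equation}

\step{Step 4: a trace inequality.}
For $\theta_0\in\Sph$ and $0\le\tau<1$, consider the Poisson kernel
\[
P_\tau(\theta)=\frac{1-\tau^2}{|\theta-\tau\theta_0|^n}=\sum_{j\ge0}\tau^jZ_j(\theta).
\]
The zonal harmonics $Z_j$ satisfy $\|Z_j\|_2^2=\|Z_j\|_\infty\le C(1+j)^{n-2}$. Summing the series, we get
\begin{gather*}
\|P_\tau\|_2\le C(1-\tau)^{\frac{1-n}2},\qquad\|P_\tau\|_\infty+\|\partial_\tau P_\tau\|_\infty\le C(1-\tau)^{-n},\\
\Big|\int g\,\partial_\tau P_\tau\,d\sigma\Big|\le C(1-\tau)^{\frac{1-n}2}\|g\|_* .
\end{gather*}
Given $0<\ell\le\frac12$, set
\[
\tau(r)=(1-\ell)\frac{r-r_*}{1-r_*},\qquad\Phi(r)=\int P_{\tau(r)}(\theta)\,(\rho_r-r)\,d\pi .
\]
Then $c\le\tau'\le C$ and $|\Phi(r_*)|\le X(r_*)$. Almost everywhere in $I$,
\[
\Phi'=\int P_\tau\,(\partial_r\rho_r-1)\,d\pi+\tau'\int(h_r-r)\,\partial_\tau P_\tau\,d\sigma-\tau'\int(h_r-\rho_r)\,\partial_\tau P_\tau\,d\pi .
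\]
By \eqref{velocity} and \eqref{static}, $|\Phi'|\le C(1-\tau)^{(1-n)/2}\sqrt Q+C\ell^{-n}Q$. The Cauchy-Schwarz inequality and \eqref{intQ} now give
\begin{equation}\label{trace}
\Big|\int P_{1-\ell}\,(\rho_1-1)\,d\pi\Big|\le C\Big(\eta\int_\ell^1t^{1-n}\,dt\Big)^{1/2}+C\eta\,\ell^{-n}.
\end{equation}

\step{Step 5: conclusion.}
Let $\eps=\|h_\Omega-1\|_\infty\le\eps_0$. By \eqref{steiner} and $\zeta_{n-1}(\Omega)\ge1$, we have $\aH(\Omega)\le(n+2)\eps$. We may suppose $\eps>0$. Choose $\theta_0$ with $|h_\Omega(\theta_0)-1|=\eps$. Note that $|\rho_1-1|\le\eps$ and $\|h_{\Omega^\circ}-1\|_\infty\le2\eps$. By Lemma~\ref{L:interp}, both $h_\Omega$ and $1/h_{\Omega^\circ}$ are $C\sqrt\eps$-Lipschitz.

If $h_\Omega(\theta_0)=1-\eps$, the upper bound in \eqref{sandwich} gives $\rho_1-1\le-\eps/2$ whenever $|\theta-\theta_0|\le c\sqrt\eps$. If $h_\Omega(\theta_0)=1+\eps$, then $(1+\eps)\theta_0\in\overline\Omega$, because $\Omega\subset B_{1+\eps}$. The lower bound in \eqref{sandwich} then gives $\rho_1-1\ge\eps/2$ on such a cap.

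Outside this cap, $P_{1-\ell}$ has mass at most $C\ell/\sqrt\eps$. We take $\ell=c_1\sqrt\eps$, with $c_1=c_1(n)$ so small that this mass is at most $\frac16$. The left-hand side of \eqref{trace} is then at least $\frac56\cdot\frac\eps2-\frac\eps6=\frac\eps4$. Hence
\[
\eta\ge c\min\Big\{\eps^2\Big(\int_\ell^1t^{1-n}\,dt\Big)^{-1},\ \eps\,\ell^n\Big\}\ge c\,\Theta_n(\eps)\ge c\,\Theta_n(\aH(\Omega)).\qedhere
\]
\end{proof}

\subsection{Optimality}

We drop the normalization \eqref{norm}. Below, $\lambda>0$ is a small dimensional constant and $\ell\to0$. The first example consists of smoothed cones; cones are also the extremal functions of the estimates in \cite{T81,P}.

\begin{proof}[Proof of Theorem~\ref{T:sharp}\,(i) and (ii)]
Fix a smooth function $\chi$ supported in the open unit ball, with $0\le\chi\le1=\chi(0)$, and set
\[
\varphi(\theta)=\lambda\ell^2\Big[\chi\Big(\frac{\theta-e_1}\ell\Big)-\chi\Big(\frac{\theta+e_1}\ell\Big)\Big].
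\]
We choose $\chi$ even, so that $\varphi$ is odd. Since $\|\varphi\|_{C^2}\le C\lambda$, the function $1+\varphi$ is the support function of a convex body $K$. This body has constant width $2$, so $\zeta_{n-1}(K)=1$ and $\diam K=2$. By \eqref{steiner}, $|s(K)|\le C\ell^{n+1}$, hence $c\ell^2\le\aH(K)\le C\ell^2$. As $\int\varphi\,d\sigma=0$,
\[
\frac{|K^\circ|}{\omega_n}=\int(1+\varphi)^{-n}\,d\sigma\le1+C\|\varphi\|_2^2\le1+C\ell^{n+3}.
\]

Let $g=h_{K^\circ}$, extended $1$-homogeneously, be the gauge of $K$; then $\nabla g\in K^\circ$ almost everywhere. With standard mollifiers $\psi_j$, define
\[
g_j=g*\psi_j+\frac{|x|^2}j,\qquad\Omega_j=\{g_j<1\},\qquad u_j=1-g_j,\qquad f_j=\det D^2g_j>0 .
\]
Then $u_j$ is a smooth concave solution in $\Omega_j$ with datum $f_j$. As $j\to\infty$, we have $\overline{\Omega_j}\to K$, $\max u_j\to1$ and
\[
\|f_j\|_{L^1(\Omega_j)}=|\nabla g_j(\Omega_j)|\le|K^\circ+B_{C/j}|\to|K^\circ| .
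\]
So, for $j$ large, the left-hand side of \eqref{ABP} is at most $C\ell^{n+3}\le C\aH(\Omega_j)^{(n+3)/2}$. By \eqref{chain}, the same bound holds for the left-hand side of \eqref{known} and for $\eta$. This proves (i).

Since $h_K$ is maximal at $e_1$, we have $(1+\lambda\ell^2)e_1\in K$. At the point $x=(1+\lambda\ell^2/2)e_1$ we get, for $j$ large, $u_j(x)\ge c\ell^2$ and $|x-s(\Omega_j)|>\zeta_{n-1}(\Omega_j)$. The left-hand side of \eqref{stab-u} is thus at least $c\ell^2$, while $\Lambda\le C$ and $\eta\le C\ell^{n+3}$. Hence the exponent in \eqref{stab-u} is optimal.

For \eqref{stab-f}, take $T=\mathrm{diag}(e^\ell,e^{-\ell},1,\dots,1)$, $\Omega=\{Tx\cdot x<1\}$, $u=\frac12(1-Tx\cdot x)$ and $f=1$. Then
\[
R^2\le\int T^{-1}\theta\cdot\theta\,d\sigma\le1+C\ell^2,\qquad v(0)\le\frac{R^2}2,
\]
so $\eta\le C\ell^2$. The left-hand side of \eqref{stab-f} is $\int_{\Omega\triangle B_1}|x|\,dx\ge c\ell$. This completes the proof of (ii).
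\end{proof}

The second example is an exact solution with a pole just outside the domain.

\begin{proof}[Proof of Theorem~\ref{T:sharp}\,(iii)]
\step{Step 1: construction.}
Let $z=(1+2\ell)e_1$ and $O=\{|x|<2,\ x_1<1+\ell\}$, so that $\ell\le|x-z|\le4$ in $O$. Define
\[
w_0(x)=\int_{|x-z|}^1\tau\Big[\big(1+\lambda\ell^n\tau^{-n}\big)^{1/k}-1\Big]d\tau,\qquad w(x)=w_0(x)-w_0(0)-\nabla w_0(0)\cdot x,
\]
and $u=\frac12(1-|x|^2)+w$. The function $\frac12|x-z|^2-w_0$ is radial about $z$, with derivative $\psi(\tau)=\tau(1+\lambda\ell^n\tau^{-n})^{1/k}$, and its Hessian is $-D^2u$. Therefore
\[
S_k(-D^2u)=\frac1n\binom nk\tau^{1-n}\big(\tau^{n-k}\psi^k\big)'=\binom nk\qquad\text{in }O .
\]
We have $|D^2w|\le C\lambda\ell^n|x-z|^{-n}$, and we fix $\lambda$ so that $\frac12I\le-D^2u\le\frac32I$ in $O$. Set
\[
\eps=\ell^n\int_\ell^1\tau^{1-n}\,d\tau,\qquad\xi(x)=\ell^n|x-z|^{1-n}\le\ell .
\]
Thus $\eps$ is comparable to $\ell^2$ if $n\ge3$, and $\eps=\ell^2\log(1/\ell)$ if $n=2$. In both cases $\ell^n=o(\eps)$, $\eps=o(\ell)$ and $\ell^n\eps\le C\Theta_n(\eps)$. In $O$ we have
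\begin{equation}\label{wbounds}
|w|\le C\eps,\qquad|w|\le C|x|^2\xi,\qquad|\nabla w|\le C|x|\,\xi .
\end{equation}
These follow from Taylor's formula if $|x|\le\frac12$, and directly from the definition otherwise. Hence $\Omega=\{x\in O:u>0\}$ is convex, compactly contained in $O$, and within Hausdorff distance $C\eps$ of $B_1$. The function $u$ is a smooth concave solution in $\Omega$, with $M=u(0)=\frac12$.

\step{Step 2: the asymmetry.}
Let $0\le t<\frac12$, $a=\sqrt{1-2t}$ and $x\in\partial\Omega_t$. Since $|x|^2=a^2+2w$, \eqref{wbounds} gives
\begin{equation}\label{levels}
|x|=a\,(1+O(\xi(x))),\qquad|\nabla u(x)|=a\,(1+O(\xi(x))).
\end{equation}
For $y\in\Omega_t$, uniform concavity gives $0\le(\nabla w(x)-x)\cdot(y-x)-\frac14|y-x|^2$, and hence $x\cdot(y-x)\le|\nabla w(x)|^2$. It follows that
\begin{equation}\label{hrho}
|x|\le h_{\Omega_t}(x/|x|)\le|x|\,(1+C\xi(x)^2).
\end{equation}
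Take $t=0$. By \eqref{levels} and \eqref{hrho}, $h_\Omega=1+O(\ell^n)$ at $-e_1$ and at $\pm e_2$. On the other hand $u(e_1)=w(e_1)\ge c\eps$ and $|\nabla u|\le C$, so $h_\Omega(e_1)\ge1+c\eps$. The widths of $\Omega$ in the directions $e_1$ and $e_2$ thus differ by at least $c\eps$. Therefore $c\eps\le\aH(\Omega)\le C\eps$.

\step{Step 3: the deficit.}
For $0<t<\frac12$ let $r(t)=\zeta_{k-1}(\Omega_t)$ and $G(t)=a^{1-n}\int_{\partial\Omega_t}\xi^2\,d\Hn\le C\ell^2$. In this step $W_j$ and $\zeta_j$ refer to $\Omega_t$. Integrating \eqref{hrho} over the sphere, and using Jensen's inequality for the radial function, we get
\[
\zeta_{n-1}\le\zeta_0\,(1+CG).
\]
The principal curvatures of $\partial\Omega_t$ are at most $C/a$, so $\mu:=\mu_{r(t)}\le Ca^{1-n}\Hn$. We expand to second order in $|\nabla u|/a-1$, using \eqref{levels}. The linear terms cancel, and we obtain
\[
\Big(\int|\nabla u|^{-1}d\mu\Big)\Big(\int|\nabla u|^kd\mu\Big)^{1/k}\le1+CG .
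\]
By \eqref{identities}, $\int|\nabla u|^kd\mu=W_0/W_k$ and $-r'=(\zeta_k/r)^{n-k}\int|\nabla u|^{-1}d\mu$. All the mean radii lie between $\zeta_0$ and $\zeta_{n-1}$, so
\[
-rr'\le(1+CG)\,r\Big(\frac{\zeta_k}r\Big)^{n-k}\Big(\frac{\zeta_k^{n-k}}{\zeta_0^n}\Big)^{1/k}\le(1+CG)\Big(\frac{\zeta_{n-1}}{\zeta_0}\Big)^{2n}\le1+CG .
\]
We integrate over $(0,\frac12)$ and use the coarea formula with \eqref{levels}:
\[
\frac{R^2}2-\frac12\le C\int_0^{1/2}G\,dt\le C\int_\Omega\xi^2|x|^{2-n}\,dx\le C\ell^{2n}\int_\ell^4\tau^{1-n}\,d\tau\le C\ell^n\eps .
\]
Finally $f^*\le\binom nk$, so $F(r)\le r$ and $v(0)\le R^2/2$. Hence $v(0)-M\le C\Theta_n(\eps)\le C\Theta_n(\aH(\Omega))$. Since $M=\frac12$, Lemma~\ref{L:deficit} concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} P. Acampora, J. Lamboley, I. Mazari-Fouquer, \emph{Sharp stability for the Talenti inequality}, arXiv:2610.31369.

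\bibitem{ABMP} V. Amato, R. Barbato, A. L. Masiello, G. Paoli, \emph{The Talenti comparison result in a quantitative form}, arXiv:2311.18617.

\bibitem{BDV} L. Brasco, G. De Philippis, B. Velichkov, \emph{Faber-Krahn inequalities in sharp quantitative form}, Duke Math. J. 164 (2015), 1777--1831.

\bibitem{Fug} B. Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. 314 (1989), 619--638.

\bibitem{Gro} H. Groemer, \emph{Geometric Applications of Fourier Series and Spherical Harmonics}, Cambridge University Press, 1996.

\bibitem{GS} H. Groemer, R. Schneider, \emph{Stability estimates for some geometric inequalities}, Bull. London Math. Soc. 23 (1991), 67--74.

\bibitem{GMR} A. Guerra, J. M. Machado, J. P. G. Ramos, \emph{On the effective sharp stability of the Faber-Krahn inequality}, arXiv:2609.07772.

\bibitem{MS} A. L. Masiello, F. Salerno, \emph{A quantitative result for the $k$-Hessian equation}, arXiv:2407.20811.

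\bibitem{P} A. Porricelli, \emph{Sharpness and planar stability of the Alexandrov-Bakelman-Pucci estimate: a convex geometric approach}, arXiv:2607.24388.

\bibitem{PS} A. Porricelli, F. Salerno, \emph{A quantitative Talenti comparison principle for the Monge-Amp\`ere equation}, arXiv:2611.41435.

\bibitem{S} R. Schneider, \emph{Convex Bodies: The Brunn-Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{SW} R. Schneider, W. Weil, \emph{Stochastic and Integral Geometry}, Springer, 2008.

\bibitem{T76} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\bibitem{T81} G. Talenti, \emph{Some estimates of solutions to Monge-Amp\`ere type equations in dimension two}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 8 (1981), 183--230.

\bibitem{Tso} K. Tso, \emph{On symmetrization and Hessian equations}, J. Analyse Math. 52 (1989), 94--106.

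\bibitem{Vit} R. A. Vitale, \emph{$L_p$ metrics for compact, convex sets}, J. Approx. Theory 45 (1985), 280--287.

\end{thebibliography}

\end{document}
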